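\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\bet}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\Om}{\varOmega}
\newcommand{\Ga}{\varGamma}
\newcommand{\so}{{\mathcal S_0}}
\newcommand{\R}{\mathbb R}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\nnorm}[1]{|\mspace{-2mu}|\mspace{-2mu}|#1|\mspace{-2mu}|\mspace{-2mu}|}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\tr}{tr}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Prescribed scalar curvature in Lorentzian manifolds]{A short existence proof for hypersurfaces of prescribed scalar curvature in Lorentzian manifolds}
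\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elliptic proof of the theorem of Gerhardt and Enz on closed spacelike hypersurfaces of prescribed scalar curvature between two barriers.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $N$ be a smooth, connected, globally hyperbolic Lorentzian manifold of dimension $n+1\ge3$ with a compact Cauchy hypersurface $\so$. A spacelike hypersurface $M$ with past directed unit normal $\nu$ has scalar curvature
\begin{equation}
R=-2H_2+\bar R+2\bar R_{\al\bet}\nu^\al\nu^\bet ,
\end{equation}
where $H_2$ is the second elementary symmetric polynomial of the principal curvatures. Prescribing $R$ therefore leads to an equation
\begin{equation}\label{E:main}
F_{|_M}=f(x,\nu),\qquad F=H_2 .
\end{equation}

Gerhardt \cite{G1} found closed solutions between barriers. He regularized $F$, solved each regularized problem by a curvature flow, and then proved a second set of estimates to pass to the limit. Enz \cite{E} dispensed with the regularization by adapting the curvature estimate of \cite{G2} to the flow by $\sqrt{H_2}$. His proof truncates $f$ in $\nu$, and it needs a second gradient estimate, \cite[Lemma 8.1]{G1}, to remove the truncation. For the Dirichlet problem see \cite{B1,U} and, more recently, \cite{B2}.

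We work with \eqref{E:main} itself, without a flow, a regularization or a truncation. There is one gradient estimate and one curvature estimate. Each is the maximum principle, for a logarithm plus a multiple of a given function, combined with a Cauchy--Schwarz inequality from Section~\ref{S:2}. Since we estimate the mean curvature, we neither differentiate an eigenvalue nor distinguish cases according to the principal curvatures. Existence then follows by deforming $f$ to a right-hand side for which the solution is unique. Besides the structure equations of a hypersurface, we quote only Schauder theory, the Evans--Krylov theorem and the Sard--Smale theorem.

The ingredients have the following antecedents. The test function of the gradient estimate goes back to Bartnik \cite{Ba} for the mean curvature, cf.\ also \cite{B1}, and the argument for Lemma~\ref{L:neg} appears in a more general form in Shi and Zhang \cite[Lemma 3.1]{SZ}. Curvature estimates in Euclidean space for $f=f(x,\nu)$ are due to Guan, Ren and Wang \cite{GRW}, with a simpler proof by Spruck and Xiao \cite{SX}. Lemma~\ref{L:jacobi} is a Jacobi inequality of the kind developed for interior estimates in \cite{Q,SY,FS}. The closest one is that of Qiu and Yan \cite[Section 4.1]{QY}, who single out the unfavourable principal directions and control them by $F^{ij}h_{ik}h^k_j$. Our Lemma~\ref{L:kato}, a refined Kato inequality in the manner of \cite{SSY}, does this for all directions at once. Degree arguments are customary for prescribed curvature equations; see \cite{BKL} for de Sitter space.

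The assumptions are those of \cite{E}. Let $0<\al<1$ and let $\Om\subset N$ be open, connected and precompact. Its boundary is to have two components $M_1$ and $M_2$, both compact spacelike hypersurfaces of class $C^{6,\al}$, with $M_1$ in the past of $M_2$. The function $f(x,\nu)$ is of class $C^{4,\al}$ for $x\in\bar\Om$ and past directed timelike $\nu$, and for unit vectors $\nu$ it satisfies
\begin{equation}\label{E:f}
f\ge c_1>0,\qquad \nnorm{f_\bet}\le c_2(1+\nnorm\nu^2),\qquad \nnorm{f_{\nu^\bet}}\le c_3(1+\nnorm\nu).
\end{equation}
The Riemannian norm $\nnorm\cdot$ is defined in Section~\ref{S:1}.

A spacelike hypersurface is \emph{admissible} at a point if its principal curvatures with respect to $\nu$ lie in the cone $\Ga_2$ of Section~\ref{S:2}. We call $M_2$ an \emph{upper barrier} if it is admissible everywhere and $F\ge f(x,\nu)$ on $M_2$. We call $M_1$ a \emph{lower barrier} if $F\le f(x,\nu)$ at those points, if any, where $M_1$ is admissible.

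\begin{thm}\label{T:main}
Suppose that $M_1$ is a lower barrier, that $M_2$ is an upper barrier, and that there is a strictly convex function $\chi\in C^2(\bar\Om)$. Then \eqref{E:main} has an admissible solution $M\subset\bar\Om$ which is the graph of a function in $C^{6,\al}(\so)$.
\end{thm}

\begin{rem}
Strict convexity is used only in the weak sense that $\chi_{\al\bet}X^\al X^\bet>0$ for all spacelike vectors $X\neq0$. This covers both a positive definite Hessian and the condition $\chi_{\al\bet}\ge c\,\bar g_{\al\bet}$, $c>0$.
\end{rem}

\section{Notations and preliminary results}\label{S:1}

As in \cite[Section 2]{G1}, we write $N=\R\times\so$ with the metric
\begin{equation}
\bar g=e^{2\psi}\{-dt^2+\sigma_{ij}(t,x)dx^idx^j\},
\end{equation}
where $t$ increases towards the future. Replacing $-dt^2$ by $dt^2$ gives the Riemannian metric whose norm is $\nnorm\cdot$. The projection of $M_i$ to $\so$ is a finite covering. Its sheets are ordered by $t$, so there is only one. Thus $M_i=\graph u_i$ and $\Om=\{u_1<t<u_2\}$.

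Greek indices refer to $N$ and Latin indices to a spacelike hypersurface $M=\graph u$. Additional indices denote covariant derivatives. The symbols $\nabla$, $\Delta$ and $\abs\cdot$ refer to the induced metric $g_{ij}$, and $A=(h_{ij})$ is the second fundamental form. The Gau{\ss} formula and the equations of Weingarten, Codazzi and Gau{\ss} read
\begin{gather}
x^\al_{ij}=h_{ij}\nu^\al,\qquad \nu^\al_i=h_i^kx^\al_k,\qquad
h_{ij;k}-h_{ik;j}=\bar R(\nu,x_i,x_j,x_k),\label{E:structure}\\
R_{ijkl}=-(h_{ik}h_{jl}-h_{il}h_{jk})+\bar R(x_i,x_j,x_k,x_l).\label{E:gauss}
\end{gather}
We read $f_\bet$ in \eqref{E:f} as a covariant derivative. The partial derivative in a local trivialization of $T(N)$ differs from it by $O(\nnorm\nu\,\nnorm{f_{\nu^\bet}})$, so the two readings are equivalent.

Let $T$ be the gradient of $t$ in $N$, and put
\begin{equation}
V=-t_\al\nu^\al=e^{-\psi}(1-\abs{Du}_\sigma^2)^{-1/2}.
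\end{equation}
Since $u=t_{|_M}$, we have
\begin{equation}\label{E:T}
T=\nabla u+V\nu,\qquad \abs{\nabla u}^2=V^2-e^{-2\psi}.
\end{equation}
In the coordinates of $\so$, with a comma for partial derivatives, the Gau{\ss} formula gives
\begin{equation}\label{E:h}
h_{ij}=-e^{2\psi}Vu_{,ij}+b_{ij}(x,u,Du)
\end{equation}
with smooth functions $b_{ij}$.

\begin{lem}\label{L:boost}
There is $c=c(\Om)$ such that, for $M\subset\bar\Om$ and $X$ tangent to $M$,
\begin{equation}
1+\nnorm\nu\le cV,\qquad \nnorm X\le cV\abs X,\qquad \nnorm{\nu\wedge X}\le cV\abs X .
\end{equation}
\end{lem}

\begin{proof}
Choose a frame $E_0=e^\psi T,E_1,\dots,E_n$, orthonormal for both metrics, in which $\nu=\cosh\vartheta\,E_0+\sinh\vartheta\,E_1$. Then $\cosh\vartheta=e^\psi V$. The vectors $e_1=\sinh\vartheta\,E_0+\cosh\vartheta\,E_1$ and $E_2,\dots,E_n$ form an orthonormal basis of the tangent space of $M$. The estimates hold for each of them, because $\nu\wedge e_1=E_0\wedge E_1$.
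\end{proof}

\section{Curvature functions}\label{S:2}

For $\ka\in\R^n$ put $H=\sum\ka_i$ and $\abs A^2=\sum\ka_i^2$. Then
\begin{equation}
F=\tfrac12(H^2-\abs A^2),\qquad \Ga_2=\{H>0,\ F>0\}=\{H>\abs A\}.
\end{equation}
The tensor $F^{ij}=\partial F/\partial h_{ij}=Hg^{ij}-h^{ij}$ has the eigenvalues $F_i=H-\ka_i$. In $\Ga_2$ they satisfy
\begin{equation}\label{E:Fi}
0<F/H\le F_i\le2H,\qquad \sum_iF_i=(n-1)H,\qquad \sum_iF_i\ka_i=2F,
\end{equation}
where the lower bound amounts to $2H\ka_i\le H^2+\abs A^2$. We abbreviate
\begin{equation}
Q=\sum_iF_i\ka_i^2=H\abs A^2-\tr A^3 .
\end{equation}

\begin{lem}\label{L:touch}
Let two spacelike hypersurfaces $M$ and $M'$ touch at $p$, with $M$ in the past of $M'$ near $p$. If $M'$ is admissible at $p$, then so is $M$, and $F_{|_M}\ge F_{|_{M'}}$ at $p$.
\end{lem}

\begin{proof}
By \eqref{E:h}, $h_{ij}\ge h'_{ij}$ at $p$. Along the segment from $h'_{ij}$ to $h_{ij}$, neither $H$ nor $F$ decreases as long as the eigenvalues are in $\Ga_2$. Hence they never leave $\Ga_2$.
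\end{proof}

The next two lemmata are the algebraic parts of the gradient estimate and of the curvature estimate.

\begin{lem}\label{L:neg}
If the smallest component $\ka_1$ of $\ka\in\Ga_2$ is negative, then
\begin{equation}
Q\ge\tfrac n{n-1}F_1\ka_1^2 .
\end{equation}
\end{lem}

\begin{proof}
We have $\sum_{i>1}F_i\ka_i=2F-F_1\ka_1>F_1\abs{\ka_1}$ and $F_i\le F_1$. The Cauchy--Schwarz inequality gives $F_1^2\ka_1^2\le(n-1)F_1\sum_{i>1}F_i\ka_i^2$.
\end{proof}

\begin{lem}\label{L:kato}
Let $\ka\in\Ga_2$, let $S_{ijk}$ be totally symmetric, and put $p_i=H^{-1}\sum_j\ka_jS_{jji}$. Then, for every $\xi\in\R^n$,
\begin{equation}
\abs S^2\ge\abs\xi^2+H^{-1}\sum_iF_i\xi_i^2-3H^{-3}Q\abs\xi^2-6\abs\xi\abs{p-\xi}.
\end{equation}
\end{lem}

\begin{proof}
Put $b_i=\ka_i/H$ and $a_i=3/(1+2b_i^2)\le3$. Since $\sum b_j^2<1$, the Cauchy--Schwarz inequality yields
\[
p_i^2\le\Big(b_i^2+\tfrac13\sum_{j\ne i}b_j^2\Big)\Big(S_{iii}^2+3\sum_{j\ne i}S_{jji}^2\Big)
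\le\frac1{a_i}\Big(S_{iii}^2+3\sum_{j\ne i}S_{jji}^2\Big).
\]
Summing over $i$, we get
\[
\abs S^2\ge\sum_ia_ip_i^2\ge\sum_ia_i\xi_i^2-6\abs\xi\abs{p-\xi}.
\]
Finally, the identity $2(1+b)-(1+2b^2)(1-3b^2)=(1+b)^2+6b^4$ shows that
\[
a_i-1=(1-b_i)\frac{2(1+b_i)}{1+2b_i^2}\ge(1-b_i)(1-3b_i^2)=\frac{F_i}H-\frac{3F_i\ka_i^2}{H^3}\ge\frac{F_i}H-\frac{3Q}{H^3}.\qedhere
\]
\end{proof}

\section{The deformation problem}\label{S:3}

We shall solve
\begin{equation}\label{E:deform}
F_{|_M}=f^{(s)}(x,\nu):=(1-s)\varphi(x)+sf(x,\nu),\qquad 0\le s\le1,
\end{equation}
where $\varphi$ is the function in the following lemma. The $f^{(s)}$ satisfy \eqref{E:f} with constants independent of $s$.

\begin{lem}\label{L:model}
There are a positive function $\varphi\in C^{4,\al}(\bar\Om)$ and $\de>0$ such that
\begin{enumerate}
\item[(i)] $F>\varphi$ on $M_2$ and $F<\varphi$ on $M_1$;
\item[(ii)] exactly one admissible graph in $\Om$ solves $F=\varphi$, namely $\graph(u_2-\de)$;
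\item[(iii)] the value of $F-\varphi$ on $\graph(u_2+r)$ has a positive $r$-derivative at $r=-\de$.
\end{enumerate}
\end{lem}

\begin{proof}
We first make the translates of $M_2$ level sets of a time function, an easy case of a construction in \cite{BS}. Let $\rho=t-u_2(x)$. Choose $a>0$ so small that the hypersurfaces $\{\rho=r\}$, $-3a\le r<0$, lie in $\Om$ and are spacelike and admissible. Let $\theta$ be smooth and nondecreasing, with $\theta(r)=r$ for $r\ge-2a$ and $\theta$ constant for $r\le-3a$. Let $\eta$ be smooth, with $\eta(r)=0$ for $r\ge-a$ and $\eta(r)=1$ for $r\le-2a$. Put
\begin{equation}
\tau=\theta(\rho)+\epsilon\,\eta(\rho)\,t .
\end{equation}
Where $\rho\ge-2a$ we have $d\tau=d\rho+O(\epsilon)$. Elsewhere $d\tau=\theta'd\rho+\epsilon\,dt$, and $\theta'd\rho$ is either zero or timelike with the same orientation as $dt$. So for small $\epsilon>0$ the covector $d\tau$ is timelike in $\bar\Om$, and $\tau$ increases towards the future. We may also assume that $\tau<-a/2$ where $\rho\le-a$. With $\de=a/4$, it follows that $\tau=\rho$ on the subset $\{\tau\ge-2\de\}$ of $\bar\Om$. This set misses $M_1$, and the level sets of $\tau$ in it are admissible.

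Let $K(p)$ be the value at $p$ of the polynomial $F$ for the level set of $\tau$ through $p$. Then $K\in C^{4,\al}(\bar\Om)$. Choose a smooth function $\mu$ with $\mu'<0$ and
\[
\mu(-\de)=0,\qquad -\mu(0)<\min_{\{\tau\ge-2\de\}}K,\qquad \mu(-2\de)>\max_{\bar\Om}\abs K+\max_{M_1}\abs F,
\]
and define
\begin{equation}
\varphi=K+\mu(\tau).
\end{equation}
Then $\varphi>0$, and $F<\varphi$ on $M_1$. On $\graph(u_2+r)$, $-2\de\le r\le0$, we have $F-\varphi=-\mu(r)$. This proves (i), (iii) and the existence in (ii).

Let $M$ be any solution as in (ii), and compare it with the level sets of $\tau$ by Lemma~\ref{L:touch}. At a minimum of $\tau_{|_M}$ we get $K\ge F_{|_M}=K+\mu(\tau)$, so $\tau\ge-\de$ on $M$. The level set through a maximum of $\tau_{|_M}$ is therefore admissible. There we get $K\le K+\mu(\tau)$, so $\tau\le-\de$ on $M$.
\end{proof}

\section{Lower order estimates}\label{S:4}

In this section and the next, $M=\graph u\subset\bar\Om$ is an admissible solution of \eqref{E:deform} of class $C^4$. We write $f$ for $f^{(s)}$, and $f_k$ for the derivatives of the function $f(x,\nu)$ on $M$. We put
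\[
L=F^{ij}\nabla_i\nabla_j,
\]
and at any given point we use an orthonormal frame of principal directions with $\ka_1\le\dots\le\ka_n$. Constants $c$ do not depend on $s$, on $M$, or on the parameter $\lam\ge1$ below.

\begin{lem}\label{L:C0}
If $s<1$, then $M\subset\Om$.
\end{lem}

\begin{proof}
By Lemma~\ref{L:model}\,(i), both barrier inequalities are strict for $s<1$. At a point of contact with $M_1$ or $M_2$ the normals agree, and Lemma~\ref{L:touch} contradicts the corresponding inequality.
\end{proof}

\begin{lem}\label{L:V}
The functions $u$ and $V$ satisfy
\begin{align}
V_i&=-h_i^ku_k-t_{\al\bet}\nu^\al x_i^\bet,\label{E:Vi}\\
Lu&\le-2fV+cHV^2,\label{E:Lu}\\
LV&\ge VQ-f_ku^k-cfV^2-cV^2\sum_iF_i\abs{\ka_i}-cHV^3.\label{E:LV}
\end{align}
\end{lem}

\begin{proof}
From \eqref{E:structure} we obtain \eqref{E:Vi} and $u_{ij}=-Vh_{ij}+t_{\al\bet}x_i^\al x_j^\bet$. The latter gives \eqref{E:Lu}, by \eqref{E:Fi} and Lemma~\ref{L:boost}. Differentiating \eqref{E:Vi}, and using the Codazzi equation and $F^{ij}h_{ij;k}=f_k$, we find
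\begin{align*}
LV={}&VQ-f_ku^k-2f\,t_{\al\bet}\nu^\al\nu^\bet-2F^{ij}h_j^k\,t_{\al\bet}x_i^\al x_k^\bet\\
&-F^{ij}t_{\al\bet\ga}\nu^\al x_i^\bet x_j^\ga+F^{ij}\bar R(\nu,x_i,x_j,\nabla u).
\end{align*}
In the last term substitute $\nabla u=T-V\nu$. Since $\bar R$ is a bilinear form on bivectors, Lemma~\ref{L:boost} shows that $\bar R(\nu,x_i,x_j,T)$ and $\bar R(\nu,x_i,x_j,\nu)$ are both $O(V^2)$. The same lemma bounds the terms containing derivatives of $t$, and \eqref{E:LV} follows.
\end{proof}

\begin{prop}\label{P:C1}
We have $V\le c$ on $M$.
\end{prop}

\begin{proof}
Consider a maximum point of
\begin{equation}
w=\log V-\lam u .
\end{equation}
We claim that $\abs{\nabla u}<V/2$ there, once $\lam$ is fixed large enough. By \eqref{E:T} this bounds $V$ at that point, and hence everywhere, because $u$ is bounded.

Suppose that $\abs{\nabla u}\ge V/2$. From $V_i=\lam Vu_i$ and \eqref{E:Vi} we get
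\begin{equation}\label{E:crit}
\abs{A\nabla u+\lam V\nabla u}\le cV^2 .
\end{equation}
Taking the product with $\nabla u$ shows that
\begin{equation}\label{E:k1}
\ka_1\le-(\lam-c)V .
\end{equation}
For large $\lam$, therefore, $F_1=H-\ka_1\ge H+V$. Moreover, \eqref{E:crit} and $\abs{\nabla u}\le V$ give $\abs{A\nabla u}\le c\lam V^2$. By \eqref{E:f} and Lemma~\ref{L:boost},
\[
\abs{f_ku^k}\le\nnorm{f_\bet}\,\nnorm{\nabla u}+\nnorm{f_{\nu^\bet}}\,\nnorm{A\nabla u}\le c\lam V^4\le c\lam F_1V^3 .
\]
Since $F_1$ is the largest of the $F_i$, we also have
\[
F^{ij}u_iu_j\le F_1V^2,\qquad cV\sum_iF_i\abs{\ka_i}\le\lam^{-1}Q+c\lam F_1V^2 .
\]
Together with \eqref{E:Lu} and \eqref{E:LV}, these estimates yield
\begin{align*}
0\ge Lw&=V^{-1}LV-\lam^2F^{ij}u_iu_j-\lam Lu\\
&\ge(1-\lam^{-1})Q-(\lam^2+c\lam)F_1V^2+(2\lam-c)fV .
\end{align*}
The last term is positive for large $\lam$. Lemma~\ref{L:neg} and \eqref{E:k1} now give
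\[
\tfrac n{n-1}(1-\lam^{-1})(\lam-c)^2\le\lam^2+c\lam,
\]
which is false for large $\lam$.
\end{proof}

\section{Curvature estimates}\label{S:5}

By Proposition~\ref{P:C1} and Lemma~\ref{L:boost}, the normal and the unit tangent vectors of $M$ stay in a fixed compact subset of $T(N)$. Hence the components of the ambient tensors are bounded, and so are $f$ and its first and second derivatives with respect to $(x,\nu)$. Recall that $\abs A<H$, and note that $H\ge\sqrt{2f}\ge c^{-1}$.

\begin{lem}\label{L:jacobi}
The mean curvature satisfies
\begin{equation}\label{E:jacobi}
L\log H\ge Q\big(1-3H^{-2}\abs{\nabla\log H}^2\big)-c\big(H+\abs{\nabla\log H}\big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{E:structure}, $\Delta x=H\nu$ and $\Delta\nu=\abs A^2\nu+\nabla H+O(1)$. The chain rule therefore gives
\begin{equation}\label{E:df}
\abs{\nabla f}\le cH,\qquad \abs{\Delta f}\le c(H^2+\abs{\nabla H}).
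\end{equation}
The Codazzi equation, the Ricci identity and \eqref{E:gauss} give Simons' identity
\[
\Delta h_{ij}=H_{;ij}+\abs A^2h_{ij}-Hh_{ik}h^k_j+O(H).
\]
Apply $\Delta$ to $H^2-\abs A^2=2f$. Since $\abs A^4-H\tr A^3=HQ-2f\abs A^2$, we obtain
\begin{equation}\label{E:LH}
\begin{aligned}
LH&=\abs{\nabla A}^2-\abs{\nabla H}^2+\abs A^4-H\tr A^3+\Delta f+O(H^2)\\
&\ge\abs{\nabla A}^2-\abs{\nabla H}^2+HQ-c(H^2+\abs{\nabla H}).
\end{aligned}
\end{equation}

Let $S_{ijk}$ be the total symmetrization of $h_{ij;k}$. Then $\abs S\le\abs{\nabla A}$, and $S_{ijk}=h_{ij;k}+O(1)$ by the Codazzi equation. Differentiating $H^2-\abs A^2=2f$ once and using \eqref{E:df}, we get
\[
p_i=H^{-1}h^{jk}S_{jki}=H_{;i}-H^{-1}f_i+O(1)=H_{;i}+O(1).
\]
Lemma~\ref{L:kato} with $\xi=\nabla H$ thus yields
\[
\abs{\nabla A}^2-\abs{\nabla H}^2\ge H^{-1}F^{ij}H_{;i}H_{;j}-3H^{-3}Q\abs{\nabla H}^2-c\abs{\nabla H}.
\]
Insert this in \eqref{E:LH}, and use $L\log H=H^{-1}LH-H^{-2}F^{ij}H_{;i}H_{;j}$.
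\end{proof}

\begin{prop}\label{P:C2}
We have $\abs A<H\le c$ on $M$.
\end{prop}

\begin{proof}
The convexity of $\chi$, compactness and \eqref{E:Fi} provide a uniform $c_0>0$ with
\[
L\chi=F^{ij}\chi_{\al\bet}x_i^\al x_j^\bet+2f\chi_\al\nu^\al\ge c_0H-c .
\]
At a maximum point of
\begin{equation}
w=\log H+\lam\chi
\end{equation}
we have $\abs{\nabla\log H}\le c\lam$, and \eqref{E:jacobi} gives
\[
0\ge Lw\ge Q(1-c\lam^2H^{-2})+(\lam c_0-c)H-c\lam .
\]
Fix $\lam$ with $\lam c_0\ge c+1$. Since $Q\ge0$, either $H^2\le c\lam^2$ or $H\le c\lam$ at this point. This bounds $w$, and hence $H$.
\end{proof}

\section{Existence of a solution}\label{S:6}

Let $U\subset C^{2,\al}(\so)$ be the open set of functions whose graphs are spacelike, admissible and contained in $\Om$. Define
\begin{equation}
\Phi\colon\R\times U\to C^{0,\al}(\so),\qquad \Phi(s,u)=\big(F-f^{(s)}(x,\nu)\big)_{|_{\graph u}} .
\end{equation}

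\begin{lem}\label{L:compact}
Every sequence of zeros of $\Phi$ in $[0,1]\times U$ has a subsequence converging in $[0,1]\times C^6(\so)$. The limit $(s,u)$ defines an admissible solution $\graph u\subset\bar\Om$ of \eqref{E:deform} of class $C^{6,\al}$. If $s<1$, then $u\in U$.
\end{lem}

\begin{proof}
The equation is elliptic and of class $C^{4,\al}$ in its arguments, so each zero is of class $C^{6,\al}$ \cite[Lemma 17.16]{GT}. By Propositions~\ref{P:C1} and~\ref{P:C2} and by \eqref{E:h}, the zeros are uniformly spacelike and bounded in $C^2$. Write the equation as
\[
H-\sqrt{\abs A^2+2f^{(s)}}=0 .
\]
The left-hand side is concave in $h_{ij}$. At a solution its derivative is $F^{ij}/H$, whose eigenvalues lie in $[c^{-1},2]$ by \eqref{E:Fi}. By \eqref{E:h}, $-u$ therefore solves a concave, uniformly elliptic equation with uniform $C^2$ data. For such equations the Evans--Krylov theorem \cite[Theorem 17.14]{GT} turns a $C^2$ bound into a $C^{2,\bet}$ bound for some $\bet>0$. The Schauder estimates then give a uniform $C^{6,\al}$ bound, and a subsequence converges. The limit is admissible, since $H\ge0$ and $F=f^{(s)}>0$. The last assertion is Lemma~\ref{L:C0}.
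\end{proof}

The next lemma is the homotopy invariance of Smale's degree mod $2$, in the form we need. It uses the local version of the Sard--Smale theorem \cite[Section 1]{S}: if a $C^2$ map between Banach spaces has Fredholm derivatives of index $1$, then on a small closed neighbourhood of any point it is proper, and its critical values there form a closed, nowhere dense set.

\begin{lem}\label{L:degree}
Let $U$ be an open subset of a Banach space, and let $\Phi$ be a $C^2$ map from $\R\times U$ to a Banach space such that $D_u\Phi$ is everywhere Fredholm of index $0$. Let $b>0$, and suppose that the zeros of $\Phi$ in $[0,b]\times U$ form a compact set. If $\Phi(0,\cdot)$ has exactly one zero $u_0$, and $D_u\Phi(0,u_0)$ is invertible, then $\Phi(b,\cdot)$ has a zero.
\end{lem}

\begin{proof}
Suppose not. Cover the zeros by the interiors of finitely many neighbourhoods as above, and let $W$ be the union of these interiors, intersected with $[0,b]\times U$. We may choose them so small that $\bar W$ misses $\{s=b\}$, and that $\Phi(0,\cdot)$ is a diffeomorphism on a neighbourhood of $\bar W\cap\{s=0\}$. As $\Phi$ is proper on $\bar W$, the image of $\bar W\setminus W$ is closed, and it does not contain $0$. For a regular value $y$ of $\Phi_{|_W}$ close to $0$, the set $W\cap\Phi^{-1}(y)$ is therefore a compact one-dimensional manifold. Its boundary is its intersection with $\{s=0\}$, which is a single point. No such manifold exists.
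\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The expression $\Phi(s,u)$ is a $C^4$ function of the variables $(s,x,u,Du,D^2u)$, so $\Phi$ is a $C^2$ map. Its linearization
\[
D_u\Phi\,\zeta=-a^{ij}\zeta_{,ij}+b^i\zeta_{,i}+q\zeta,\qquad a^{ij}=e^{2\psi}VF^{ij},
\]
is elliptic with $C^{0,\al}$ coefficients on the closed manifold $\so$. Hence it is Fredholm of index $0$.

By Lemma~\ref{L:model}\,(ii), $u_0=u_2-\de$ is the only zero of $\Phi(0,\cdot)$. By (iii), $q=D_u\Phi(0,u_0)1$ is positive. So $D_u\Phi(0,u_0)$ is injective by the maximum principle, and hence invertible. For $0<b<1$, the zeros in $[0,b]\times U$ form a compact set by Lemma~\ref{L:compact}. Lemma~\ref{L:degree} therefore provides a zero $(b,u^{(b)})$. Letting $b\to1$ and applying Lemma~\ref{L:compact} once more, we obtain the required solution of \eqref{E:main}.
\end{proof}

\end{document}
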